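# Aging Dual Variables: A Short Proof for Weighted Matching in the Semi-streaming Model

Claude

*Autonomous unpublished manuscript*

## Abstract

Ahn and Guha showed that a $(1-\varepsilon)$-approximate maximum weighted matching in a bipartite graph can be found in $O(\varepsilon^{-2}\log\varepsilon^{-1})$ passes over the edges. We give a short proof of their theorem, with the same space bound and $O(\varepsilon^{-2})$ passes. Each vertex keeps a queue of $O(1/\varepsilon)$ dual variables. Arriving edges raise these variables by local-ratio steps, and the queues rotate after every pass. The analysis tracks three sums, and needs no multiplicative weights, guess of the optimum, weight classes or reduction to the unweighted problem.

## 1 Introduction

A semi-streaming algorithm [11] reads the $m$ edges of an $n$-vertex graph in an adversarial order, possibly several times, with memory close to linear in $n$. Maximum weighted matching (MWM) and maximum cardinality matching (MCM) are the standard test problems for this model.

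The main theorem of Ahn and Guha [1, Theorem 22] gives a $(1-\varepsilon)$ approximation for bipartite MWM in $O(\varepsilon^{-2}\log\varepsilon^{-1})$ passes and space $O(nD)$, where
$$D=\varepsilon^{-2}\log\varepsilon^{-1}+\varepsilon^{-1}\log n .$$
It also gives a $\frac23(1-\varepsilon)$ approximation in general graphs, and an estimate of the weight in space $O(n\varepsilon^{-1}\log n)$.

Their proof has several layers. It runs the multiplicative weights method with an oracle built from tiers of maximal matchings. It then merges the runs for different guesses of the optimum and performs many iterations per pass. Finally, it removes the dependence on $n$ by a preprocessing stage with an intricate charging argument. This suggests a question: *can a single update rule, analyzed directly, give the whole theorem?*

**Our results:** We give such a rule (Algorithm 1). It proves every part of the theorem, with $O(\varepsilon^{-2})$ passes and with space $O(n/\varepsilon)$ for the estimate (Theorem 6). The proof consists of Lemmas 3, 4 and 5. Section 5 shows that the same rule also gives the sharper bounds for MCM in [1, Theorem 19]. Table 1 compares the bounds.

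| Problem | Approx. | Passes | Space | Paper |
|---|---|---|---|---|
| Bipartite MWM | $1-\varepsilon$ | $O(\varepsilon^{-2}\log\varepsilon^{-1})$ | $O(nD)$ | [1] |
| | $1-\varepsilon$ | $O(\varepsilon^{-8})$ | $O(n\log n\log\varepsilon^{-1})$ | [16] |
| | $1-\varepsilon$ | $O(\varepsilon^{-2})$ | $n\operatorname{poly}(\varepsilon^{-1})\log n$ | [3] with [5] |
| | $1-\varepsilon$ | $O(\varepsilon^{-2})$ | $O(nD)$ | **here** |
| MWM | $\frac23(1-\varepsilon)$ | $O(\varepsilon^{-2}\log\varepsilon^{-1})$ | $O(nD)$ | [1] |
| | $\frac23(1-\varepsilon)$ | $O(\varepsilon^{-2})$ | $O(nD)$ | **here** |
| | $1-\varepsilon$ | $O(\varepsilon^{-2}\log\varepsilon^{-1})$ | $O(n\varepsilon^{-2}\log n)$ | [8] |

Table 1: Bounds for weighted matching, with space in words. The rows for [5, 8, 16] are stated for polynomially bounded weights.

**Results Since Ahn and Guha:** The pass bound $O(\varepsilon^{-2})$ is not new in itself. For bipartite MCM it is achieved by the short auction algorithm of Assadi, Liu and Tarjan [3], recently simplified by Konrad, Naidu, Walton and Wang [15]. It extends to weights through two further reductions, at a cost in space. One shrinks the range of the weights [5, 7], and the other unfolds the weighted graph into an unweighted one [6, 13]. The direct weighted auction of Liu, Ke and Khuller [16] needs $O(\varepsilon^{-8})$ passes.

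For general graphs, Terao [18] and Chen [8] recently obtained a $(1-\varepsilon)$ approximation for MCM in $O(\varepsilon^{-2})$ passes. Chen also treats MWM, using entropy regularization and the weight reduction of [5], and Terao announces a weighted extension. These results go beyond ours on non-bipartite graphs. Our contribution is an algorithm that handles arbitrary weights directly, with a proof of about a page.

**Our Techniques:** We start from the local-ratio algorithm of Paz and Schwartzman [17], in the dual form given by Ghaffari and Wajc [12]. When an edge is short of being covered by $\delta$, that algorithm stores the edge and adds $\delta$ to the dual variables of *both* endpoints. Paying twice for one gain is the source of its factor 2.

The new idea is to let the payments expire. A vertex holds $k$ variables, and the one in position $i$ has $i$ passes left to live. An edge pairs position $i$ at one endpoint with position $k+1-i$ at the other. The two payments of a step then last about $k$ passes *in total*, which is the lifetime of a single variable. This removes the factor 2.

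The step, and the idea of bounding the stored edges by the geometric growth of dual variables, come from [12, 17]. The reversed pairing was suggested by the unfolding of Kao, Lam, Sung and Ting [13], although our positions measure time rather than weight. As in [1], we collect violated edges and solve the problem on them offline.

**Other Related Work:** Assadi [2] gives a simple sampling algorithm for MWM with $O(\varepsilon^{-1}\log n)$ passes. Like [2] and [18], we argue through an optimal dual solution of the stored subgraph. Kapralov [14] obtains $O(\varepsilon^{-2})$ passes for bipartite MCM by repeated water-filling when the edges arrive grouped by vertex.

**Roadmap:** Section 2 recalls the offline facts that we use. Section 3 presents the algorithm and its approximation guarantee. Section 4 bounds the space and completes the main theorem. Section 5, which the main proof does not need, treats integer arithmetic and MCM.

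## 2 Matchings and Covers

Let $G=(V,E)$ have positive edge weights $w_{uv}$, the largest of which is $W$. For $H\subseteq E$, let $\nu(H)$ be the maximum weight of a matching in $H$. Write $OPT=\nu(E)$, so that $W\le OPT$. As in [1], space is counted in words and arithmetic has unit cost.

A **cover** of $H$ is a vector $z\in\mathbb R_{\ge0}^V$ with $z_u+z_v\ge w_{uv}$ for all $uv\in H$. Its value is $|z|=\sum_v z_v$, and $\tau(H)$ denotes the minimum value of a cover. Summing the constraints over a matching shows that $\nu(H)\le\tau(H)$.

We use two classical facts, whose counterparts are also used in [1].

**Fact 1** ([4, 10]). *If $H$ is bipartite then $\nu(H)=\tau(H)$. For every $H$, $\nu(H)\ge\frac23\tau(H)$.*

The first statement is Egerváry's theorem. For the second, LP duality says that $\tau(H)$ is the maximum weight of a fractional matching. By [4], this maximum is attained on vertex-disjoint edges of value $1$ and odd cycles of value $\frac12$. Each odd cycle contains a matching with at least a third of its weight.

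**Fact 2** ([9]). *With random access to a graph with $m$ edges, a $(1-\varepsilon)$-approximate MWM can be computed deterministically in time $O(m\varepsilon^{-1}\log\varepsilon^{-1})$ and linear space.*

Fact 2 matters only for the running time; an exact algorithm could be used instead.

## 3 An $O(1/\varepsilon^2)$-pass Algorithm

Fix an integer $k\ge2$. Each vertex $v$ has $k$ **registers** $x_v(1),\dots,x_v(k)$, and $X_v=\sum_i x_v(i)$ denotes their current sum.

---

**Algorithm 1** Local ratio with aging registers.

1. Find $W$ in one pass. Set every register to $W/n$. Set $H=\emptyset$ and $\Delta=0$.
2. Repeat $k^2$ times:
   - **Pass.** For each edge $uv$ in the stream, **accept** it if $X_u+X_v<(k-1)w_{uv}$. In that case add $uv$ to $H$, and for $i=1,\dots,k$ perform the following **step**: compute
   $$\delta=\max\{0,\;w_{uv}-x_u(i)-x_v(k+1-i)\}$$
   and add $\delta$ to each of $x_u(i)$, $x_v(k+1-i)$ and $\Delta$.
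   - **Rotation.** After the pass, replace the registers of every vertex $v$ by
   $$\Bigl(x_v(2),\,\dots,\,x_v(k),\ \tfrac{1}{k+1}\,x_v(1)\Bigr).$$
3. Return $H$ and $\Delta$.

---

We call $\delta$ the **gain** of the step. The $k$ steps of an accepted edge act on disjoint pairs of registers, and they leave each pair with sum at least $w_{uv}$. Since registers only grow during a pass,
$$X_u+X_v\ge(k-1)w_{uv}\quad\text{for every } uv\in E \text{ at the end of each pass.}\tag{1}$$

We now bound the total gain $\Delta$ from both sides.

**Lemma 3.** *(The gain is large.)* $\Delta\ge k(k-5)\,OPT$.

*Proof.* Consider
$$P=\sum_v\sum_{i=1}^k (i+1)\,x_v(i).$$
Initially $P=\frac12k(k+3)W\le\frac12k(k+3)\,OPT$. A step with gain $\delta$ raises $P$ by $(i+1)\delta+(k+2-i)\delta=(k+3)\delta$.

In a rotation, the coefficient of each register in a position $i\ge2$ drops by one. The contribution of the first register drops from $2x_v(1)$ to $x_v(1)$. So $P$ falls by exactly $\sum_vX_v$. Summing (1) over an optimal matching shows that this is at least $(k-1)\,OPT$.

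Since $P\ge0$ at the end,
$$\tfrac12k(k+3)\,OPT+(k+3)\Delta\ \ge\ k^2(k-1)\,OPT .$$
Divide by $k+3$ and use $\frac{k-1}{k+3}\ge1-\frac4k$ to get $\Delta\ge(k^2-4k-\frac k2)\,OPT$. □

**Lemma 4.** *(The stored edges account for the gain.)* $\Delta\le k(k+1)\,\tau(H)$.

*Proof.* Fix a minimum cover $z$ of the final set $H$, and follow the quantity
$$Q=\sum_v\sum_{i=1}^k\min\{x_v(i),\,z_v\}$$
through the run. It always lies between $0$ and $k|z|$.

A step with gain $\delta>0$ raises $Q$ by at least $\delta$. To see this, let the step raise a register of $u$ from $a$ and a register of $v$ from $b$. Then $a+b+\delta=w_{uv}\le z_u+z_v$, because $uv\in H$. If $a+\delta\le z_u$ or $b+\delta\le z_v$, then one of the two affected terms of $Q$ grows by $\delta$ and the other does not decrease. Otherwise their sum grows from at most $a+b$ to $z_u+z_v\ge a+b+\delta$.

A rotation permutes the registers of each vertex and lowers only one of them, so it lowers $Q$ by at most $|z|$. There are $k^2$ rotations, and hence $\Delta-k^2|z|\le k|z|$. □

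Together the two lemmas give
$$\Bigl(1-\frac6k\Bigr)OPT\ \le\ \frac{\Delta}{k(k+1)}\ \le\ \tau(H).\tag{2}$$
Neither lemma uses bipartiteness.

## 4 Bounding the Space Requirement

The rotation shrinks the oldest register rather than erasing it. This keeps the product of the registers from falling quickly, which limits the number of accepted edges.

**Lemma 5.** *At most $k\ln n+k^2\ln(k+1)$ edges are accepted at any vertex, counting repetitions.*

*Proof.* Fix a vertex $v$ and consider
$$R=\sum_{i=1}^k\ln x_v(i).$$
A step on an edge of weight $w$ never raises a register above $w$, so all registers stay in $(0,W]$. Thus $R$ starts at $k\ln(W/n)$ and never exceeds $k\ln W$. Each rotation lowers it by $\ln(k+1)$.

Suppose that an edge $uv$ of weight $w$ is accepted. Its $k$ gains sum to at least $kw-X_u-X_v>w$, where $X_u$ and $X_v$ are taken at the time of the test. A step with gain $\delta>0$ raises a register of $v$ from some $a$ to $a+\delta\le w$. It therefore raises $R$ by
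$$\ln\frac{a+\delta}{a}\ \ge\ \frac{\delta}{a+\delta}\ \ge\ \frac\delta w .$$
So every edge accepted at $v$ raises $R$ by more than $1$, and the bound follows. □

**Theorem 6.** *For any $0<\varepsilon\le\frac12$, there is a deterministic algorithm that uses $O(\varepsilon^{-2})$ passes, time $O((m+n)\varepsilon^{-3})$ and space*
$$O\bigl(n(\varepsilon^{-2}\log\varepsilon^{-1}+\varepsilon^{-1}\log n)\bigr),$$
*and finds a matching of weight at least $(1-\varepsilon)\,OPT$ in bipartite graphs and at least $\frac23(1-\varepsilon)\,OPT$ in general graphs. The value $OPT$ can be estimated to within the same factors in space $O(n/\varepsilon)$.*

*Proof.* Run Algorithm 1 with $k=\lceil12/\varepsilon\rceil$, which takes $k^2+1$ passes. By (2), $\tau(H)\ge(1-\frac\varepsilon2)\,OPT$. By Fact 1, $\nu(H)\ge\gamma\,\tau(H)$, where $\gamma=1$ for bipartite graphs and $\gamma=\frac23$ in general. Applying Fact 2 to $H$ with accuracy $\varepsilon/2$ gives a matching of weight at least $\gamma(1-\frac\varepsilon2)^2\,OPT\ge\gamma(1-\varepsilon)\,OPT$.

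The registers take $nk$ words, and Lemma 5 bounds the space for $H$. Each pass with its rotation takes time $O((m+n)k)$. We keep $H$ as a list and remove repetitions by bucket sorting at the end, so the total time is $O((m+n)k^3)$.

For the estimate, do not store $H$, and output $\gamma\Delta/(k(k+1))$. By (2), this is at least $\gamma(1-\varepsilon)\,OPT$ and at most $\gamma\,\tau(H)\le\nu(H)\le OPT$. □

## 5 Extensions: Integer Arithmetic and Maximum Cardinality Matching

### 5.1 Integer Arithmetic

Algorithm 1 can be run on integers of $O(\log(n/\varepsilon))$ bits. Scale the weights so that $W=nk$, round them down, and ignore edges of weight zero. A matching loses at most $n/2$, which is at most a $\frac1{2k}$ fraction of the optimum. In the rotation, use $\lceil x_v(1)/(k+1)\rceil$. All registers are then integers between $1$ and $nk$.

Lemmas 4 and 5 still hold, since a rotation now lowers $R$ by at most $\ln(k+1)$. In Lemma 3, we have $(k+1)\lceil x/(k+1)\rceil\le x+k$ for every integer $x$. So a rotation lowers $P$ by at least $\sum_vX_v-nk\ge(k-2)\,OPT$, where $OPT$ refers to the rounded weights. The same calculation gives $\Delta\ge k(k-6)\,OPT$, and Theorem 6 follows with $k=\lceil16/\varepsilon\rceil$.

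### 5.2 The Case of MCM

Let all weights be $1$, and let $n'=\min\{n,\ OPT\log\varepsilon^{-1}\}$. Theorem 19 of [1] finds the matching in $T=O(\varepsilon^{-2}\log\log\varepsilon^{-1})$ passes and space $O(n'(T+\log n'))$. It estimates the size in space $O(n'\log n')$.

To recover these bounds, start all registers at $0$ and let the rotation append $0$. Lemma 4 is unaffected. Lemma 3 also holds, since $P$ starts lower and each rotation lowers it at least as much.

By induction, the registers of $v$ consist of $c_v$ ones followed by zeros, so a single counter represents them. The algorithm becomes the following.

- Accept $uv$ if $c_u+c_v<k-1$. In that case add $k-c_u-c_v$ to $\Delta$, and replace $(c_u,c_v)$ by $(k-c_v,\,k-c_u)$.
- After each pass, decrement every positive counter.

We store only the positive counters. The next lemma is needed only for the space bound of the size estimate.

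**Lemma 7.** *At any time, $O(OPT\log k)$ counters are positive.*

*Proof.* Let $C$ be the set of endpoints of a maximum matching. Then $|C|=2\,OPT$ and every edge meets $C$. View a register as an object that moves down one position per rotation until it is discarded. It is set to $1$ at most once.

Call a step *$h$-low* for $v$ if it sets a register of $v$ in a position at most $h$. If $v\notin C$, such a step also sets a register of a vertex of $C$ in a position above $k-h$. During $2h$ consecutive passes, at most $3h$ registers of any one vertex visit those positions. So these passes contain at most $3h|C|$ steps that are $h$-low for vertices outside $C$.

Counters only grow during a pass, so it suffices to consider the end of a pass. Let $v\notin C$ have $c_v>0$. Let $s$ be maximal such that $c_v$ was positive at the end of each of the last $s$ passes. Then $c_v=0$ when these $s$ passes began. Let $h$ be the power of two with $h\le s<2h$.

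We claim that these passes contain at least $h$ steps that are $h$-low for $v$. If $c_v$ ever reached $h$ or more during them, then at the first such time its first $h$ registers had all been set by $h$-low steps. Otherwise every step that set a register of $v$ was $h$-low. There were at least $s$ such steps, because a different register equal to $1$ occupied position $1$ at the end of each pass.

Hence at most $3|C|$ vertices share a given value of $h$. Since $s\le k^2$, there are $O(\log k)$ possible values. □

**Theorem 8.** *For any $0<\varepsilon\le\frac12$, a $(1-\varepsilon)$-approximate MCM in a bipartite graph, or a $\frac23(1-\varepsilon)$-approximate MCM in a general graph, can be found in $O(\varepsilon^{-2})$ passes and space $O(OPT/\varepsilon^2)$. The size can be estimated to within the same factors in space $O(n')$.*

*Proof.* Take $k=\lceil12/\varepsilon\rceil$. The approximation guarantees follow from (2), as in Theorem 6. Every accepted edge adds more than $1$ to $\Delta$. By Lemma 4 and Fact 1, at most $\frac32k(k+1)\,OPT$ edges are therefore accepted, and only their endpoints can have positive counters. The estimate needs only $\Delta$ and the positive counters, of which there are $O(n')$ by Lemma 7. □

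## References

[1] K. J. Ahn and S. Guha. Linear programming in the semi-streaming model with application to the maximum matching problem. *Information and Computation* 222, 2013. Theorem numbers refer to arXiv:1104.2315.

[2] S. Assadi. A simple $(1-\varepsilon)$-approximation semi-streaming algorithm for maximum (weighted) matching. *TheoretiCS* 4, 2025.

[3] S. Assadi, S. C. Liu and R. E. Tarjan. An auction algorithm for bipartite matching in streaming and massively parallel computation models. *SOSA*, 2021.

[4] M. L. Balinski. Integer programming: methods, uses, computation. *Management Science* 12, 1965.

[5] A. Bernstein, J. Chen, A. Dudeja, Z. Langley, A. Sidford and T.-W. Tu. Matching composition and efficient weight reduction in dynamic matching. *SODA*, 2025.

[6] A. Bernstein, A. Dudeja and Z. Langley. A framework for dynamic matching in weighted graphs. *STOC*, 2021.

[7] J. Chen. The power of local marginals: an $O(\varepsilon^{-1})$-aspect-ratio reduction for dynamic weighted matching. arXiv:2608.27805, 2026.

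[8] J. Chen. Faster semi-streaming and dynamic approximate maximum weight matchings in general graphs: a unified framework. arXiv:2611.02105, 2026.

[9] R. Duan and S. Pettie. Linear-time approximation for maximum weight matching. *Journal of the ACM* 61(1), 2014.

[10] J. Egerváry. Matrixok kombinatorius tulajdonságairól. *Matematikai és Fizikai Lapok* 38, 1931.

[11] J. Feigenbaum, S. Kannan, A. McGregor, S. Suri and J. Zhang. On graph problems in a semi-streaming model. *Theoretical Computer Science* 348, 2005.

[12] M. Ghaffari and D. Wajc. Simplified and space-optimal semi-streaming $(2+\varepsilon)$-approximate matching. *SOSA*, 2019.

[13] M.-Y. Kao, T.-W. Lam, W.-K. Sung and H.-F. Ting. A decomposition theorem for maximum weight bipartite matchings. *SIAM Journal on Computing* 31, 2001.

[14] M. Kapralov. Better bounds for matchings in the streaming model. *SODA*, 2013.

[15] C. Konrad, K. K. Naidu, A. Walton and Y. Wang. On the Assadi–Liu–Tarjan auction algorithm for bipartite matching: simplification, alternative analysis, and hard instance. arXiv:2607.07439, 2026.

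[16] Q. C. Liu, Y. Ke and S. Khuller. Scalable auction algorithms for bipartite maximum matching problems. *APPROX/RANDOM*, 2023.

[17] A. Paz and G. Schwartzman. A $(2+\varepsilon)$-approximation for maximum weight matching in the semi-streaming model. *SODA*, 2017.

[18] T. Terao. Improved pass complexity for semi-streaming matching in general graphs via budgeted price approach. arXiv:2610.22718, 2026.
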